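\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\introname}{}
\newtheorem*{introinner}{\introname}
\newenvironment{intro}[1]{\renewcommand{\introname}{#1}\begin{introinner}}{\end{introinner}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fH}{\mathfrak{H}}
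\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\Cl}{\mathrm{Cl}^+}
\newcommand{\Ig}{\mathrm{Ig}}
\newcommand{\cusp}{\mathrm{cusp}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Eis}{Eis}

\begin{document}

\title{Hida duality over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact defect of Hida duality between ordinary $\Lambda$-adic Hilbert modular forms and the universal ordinary Hecke algebra, for every totally real field, every prime $p$ and every tame level. The Hecke algebra embeds in the dual of the space of forms, and the cokernel is the group ring of the narrow class group. Consequently its projective dimension over $\Lambda$ equals the Leopoldt defect. We give a necessary and sufficient condition for the duality to be integral on an arbitrary Hecke-stable submodule, replacing the non-congruence hypotheses of Lafferty. We also compute the cuspidal Hecke algebra modulo the Eisenstein ideal of every Eisenstein family, and modulo the group ring Eisenstein ideal. For imprimitive characters the resulting ideal of $\Lambda$ need not be principal.
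\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a totally real field of degree $d$, let $p$ be any prime, and let $\fn$ be an integral ideal prime to $p$. Write $\Cl$ for the narrow class group of $F$, and $Z$ for the inverse limit of the wide ray class groups modulo $\fn p^r$. Fix a decomposition $Z=\Delta\times W$ with $\Delta$ finite and $W\cong\Z_p^{1+\delta}$. Leopoldt's conjecture for $F$ and $p$ is the assertion that $\delta=0$. Let $\cO$ be the ring of integers of a sufficiently large finite extension of $\Q_p$, and put
\begin{align*}
\Lambda&=\cO[[W]],\text{ with field of fractions }Q,\\
M_\Lambda,\ S_\Lambda&=\text{ordinary $\Lambda$-adic modular forms and cusp forms of level $\Gamma_1(\fn)$},\\
\fH,\ \fh&=\text{the Hecke algebras of $M_\Lambda$ and $S_\Lambda$}.
\end{align*}
All weights are parallel. Hida duality concerns the pairing
\begin{equation}\label{pair}
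M_\Lambda\times\fH\to\Lambda,\qquad(\cF,T)\mapsto a_1(T\cF).
\end{equation}
This pairing sees the non-constant coefficients $a_\fa(\cF)$, and the difficulty lies in the constant terms. For an $\fH$-submodule $\cV\subset M_\Lambda$, let $\fH(\cV)$ be the image of $\fH$ in $\mathrm{End}_\Lambda(\cV)$, and let
$$\cV_0=\{\cF\in\cV\otimes_\Lambda Q: a_\fa(\cF)\in\Lambda\text{ for all }\fa\neq0\}.$$
There are two questions. Is the duality \emph{integral}, in the sense that $\cV_0\subset M_\Lambda$? Is the pairing $\cV_0\times\fH(\cV)\to\Lambda$ \emph{perfect}?

For $F=\Q$ and $p\geq5$, the main theorem of Lafferty \cite[Theorem 5.5]{La} asserts that both answers are affirmative when $\cV$ is free and
\begin{enumerate}
\item[(H1)] $\cV$ contains $S_\Lambda$,
\item[(H2)] no two of the Eisenstein series spanning $\cV$ modulo cusp forms have congruent eigenvalues away from the level.
\end{enumerate}
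He deduces that $\fh$ modulo an Eisenstein ideal is $\Lambda$ modulo a $p$-adic $L$-function, and applies this to the Iwasawa main conjecture. Such isomorphisms had been obtained by Emerton \cite{Em} in tame level one, and by Ohta \cite{Oh} for primitive non-exceptional characters. Shih \cite{Sh} extended the isomorphism, and the duality at the corresponding maximal ideal, to totally real fields. He works with a fixed nebentypus and the cyclotomic variable, for odd $p$ unramified in $F$ and primitive pairs of characters other than $(\omega^{-2},1)$. For a duality statement for elliptic modular forms of fixed weight, see \cite[\S2.4]{HPW}.

Here we treat all $F$, $p$, $\fn$ and $\cV$. In particular $p$ may equal $2$ or ramify in $F$, characters may be imprimitive, and Eisenstein series may be congruent to each other.

\subsection{Main results}
We write $(\cdot)^\vee=\Hom_\Lambda(\cdot,\Lambda)$ and $(\cdot)_Q=(\cdot)\otimes_\Lambda Q$.

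\begin{intro}{Theorem \ref{main}}
The $\Lambda$-modules $M_\Lambda$, $S_\Lambda$ and $\fh$ are free of finite rank, and \eqref{pair} induces an exact sequence of $\fH$-modules
$$0\to\fH\to M_\Lambda^\vee\to\cO[\Cl]\to0.$$
On the last term $T_\fl$ acts as $(1+N\fl^{-1})[\fl]$ if $\fl\nmid\fn p$, and as $[\fl]$ if $\fl\mid\fn p$. The kernel of $\fH\to\fh$ is the module of $\Lambda$-adic cuspidal divisors of degree zero on every connected component.
\end{intro}

Thus \eqref{pair} is perfect at a maximal ideal of $\fH$ if and only if that ideal is outside the support of $\cO[\Cl]$. For $F=\Q$ exactly one maximal ideal is excluded. Congruences between Eisenstein series play no role. At the excluded maximal ideals, the structure of $\fH$ is governed by Leopoldt's conjecture.

\begin{intro}{Corollary \ref{leop}}
The projective dimension of $\fH$ over $\Lambda$ is $\delta$. For $\cV=M_\Lambda$, the duality is perfect but not integral if $\delta=0$, and integral but not perfect if $\delta>0$.
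\end{intro}

So $\fH$ is $\Lambda$-free if and only if Leopoldt's conjecture holds. We do not prove that conjecture, and none of our theorems assumes it.

Next let $\fn=\fn_1\fn_2$. Let $\psi$ be an $\cO^\times$-valued narrow ray class character modulo $\fn_1$, and $\theta$ a continuous $\Lambda^\times$-valued narrow ray class character modulo $\fn_2p^\infty$. We require that $\psi\theta$ factor through $Z$ and restrict to the tautological character of $W$. The \emph{Eisenstein family} $\cE$ attached to $(\fn_1,\fn_2,\psi,\theta)$ has coefficients
\begin{equation}\label{eis}
a_\fa(\cE)=\sum_{\substack{\mathfrak b\mathfrak c=\fa\\(\mathfrak b,\fn_1)=(\mathfrak c,\fn_2p)=1}}\psi(\mathfrak b)\,\theta(\mathfrak c)\,N\mathfrak c^{-1}.
\end{equation}
Put $\eta=\theta\psi^{-1}$, a character of $Z$. For each character $\psi$ of $\Cl$ there is a unique family with $\fn_1=1$ and $\eta|_\Delta=1$. We call it $\cE_\psi$.

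\begin{intro}{Theorem \ref{crit}}
Let $\cV$ be any $\fH$-submodule of $M_\Lambda$. Then $\cV_0\cong\fH(\cV)^\vee$. We have $\cV_0\subset M_\Lambda$ if and only if $\delta>0$ or $\cV_Q$ contains none of the families $\cE_\psi$. If $\delta=0$, then $\cV_0/(\cV_0\cap M_\Lambda)$ is $\cO$-free of rank $\#\{\psi:\cE_\psi\in\cV_Q\}$.
\end{intro}

For a general family $\cE$, let $\ff$ be the prime-to-$p$ part of the conductor of $\eta$. Let $\cL(\eta)\in Q$ be $2^{-d}$ times the Deligne--Ribet $p$-adic $L$-function of $\eta$, as in \eqref{interp}. Let $\Sigma$ be the set of primes dividing $\fn$ but not $\fn_1\ff$, and let $J\subset\Lambda$ be the ideal generated by the $\eta(z)-1$ for $z\in Z$. For $S\subset\Sigma$ put
\begin{equation}\label{AS}
A_S=\cL(\eta)\prod_{\fl\mid\fn_1,\ \fl\nmid\ff}(\eta(\fl)-1)\ \prod_{\fl\in S}(\eta(\fl)-1)\prod_{\fl\in\Sigma\setminus S}(N\fl-1).
\end{equation}

\begin{intro}{Theorem \ref{cong}}
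Let $I$ be the image in $\fh$ of the annihilator of $\cE$. Then $\fh/I\cong\Lambda/\fA$, where $\fA$ is generated by the $A_S$ for $S\subset\Sigma$, except that $A_\emptyset$ is replaced by $JA_\emptyset$ when $\fn_1\ff=1$.
\end{intro}

Theorem \ref{equiv} is a group ring version. It identifies the quotient of $\fh$ by an Eisenstein ideal which imposes no nebentypus with the quotient of $\cO[[Z]]$ by a Stickelberger ideal.

These results show that the statements of \cite{La}, which we quote from the arXiv version, need two corrections. Under (H1) and (H2), integrality fails when $\cV_Q$ contains the family $\cE_1$. Moreover, perfectness and \cite[Proposition 5.6]{La} can both fail for imprimitive characters (Example \ref{ex}).

Several ideas below come from earlier work. That constant forms govern the denominators of constant terms goes back to Serre \cite{Se}, Katz \cite{Ka1} and Deligne--Ribet \cite{DR}, and was applied to Hecke algebras in \cite{Em}. The use of the Igusa tower over the affine ordinary locus follows Hida \cite{Hi2}. Surjectivity of the constant term map in large weight is due to Chai \cite{Ch} and Silliman \cite{Si}. Ventullo \cite{Ve} deformed the constant $1$ in an ordinary family without assuming Leopoldt's conjecture. The step that lets us treat all $p$ and all $1+\delta$ variables is to show that $W$ acts freely on the geometric points of the ring of $p$-adic modular forms modulo $p$, including the cusps and the elliptic points.

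\subsection{Outline}
Section \ref{s2} collects the known results on classical and $p$-adic forms that we use. Section \ref{s3} studies the action of $W$ and the constant term map. The duality theorem is proved in Section \ref{s4}. In Section \ref{s5} we compute the constant terms of Eisenstein families and the Eisenstein quotients of $\fh$. Section \ref{s6} treats submodules of $M_\Lambda$.

\subsection{Notation and conventions}
We embed $\overline\Q$ in $\mathbb C$ and in $\overline\Q_p$. The ring of integers of $F$ is $\fo$, its ring of finite adeles is $\A$, and $N$ is the norm to $\Q$. We fix an idele $\partial$ generating the different, and a uniformizer $\varpi_\fl$ at each prime $\fl$. Ray class characters are regarded as characters of $\A^\times$, with $\chi(\fl)=\chi(\varpi_\fl)$ whenever $\chi$ is unramified at $\fl$.

The image of $1+p^r\fo_p$ in $Z$ is an open subgroup $Z_r$. The closure of $\fo^\times$ in $\fo_p^\times$ has finite image in $Z$, because units congruent to $1$ modulo $\fn$ have trivial image.

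Let $G=\mathrm{GL}_2$, with upper triangular subgroup $B$ and upper unipotent subgroup $U$. A superscript $+$ indicates totally positive determinant. Fix an integer $n\geq3$, prime to $p$ and divisible by $\fn$. We assume that $\cO$ contains the $n$th roots of unity, and the values of all characters of $\Delta$ and of the narrow ray class group modulo $\fn$. Its uniformizer is $\pi$ and its residue field is $\mathbb F$.

\section{Modular forms and the universal ordinary Hecke algebra}\label{s2}

For $r\geq1$, let $K_r\subset G(\widehat\fo)$ consist of the matrices with bottom row congruent to $(0,1)$ modulo $\fn p^r$. A modular form of weight $k\geq0$ and level $K_r$ is a function $f$ on $\mathbb H^d\times G(\A)/K_r$, holomorphic in the first variable and at the cusps, such that
$$f(\gamma\tau,\gamma g)=N(\gamma_{21}\tau+\gamma_{22})^kf(\tau,g)\qquad(\gamma\in G(F)^+).$$
It has a Fourier expansion
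$$f(\tau,g)=a_0(f,g)+\sum_{\nu\gg0}a\big(f,\diag(\nu,1)g\big)\,e^{2\pi i\mathrm{Tr}(\nu\tau)}.$$
The \emph{$q$-expansion} of $f$ is the collection of these series for $g=\diag(y,1)$, $y\in\A^\times$. It determines $f$. Its constant terms are indexed by $\Cl$. Its other coefficients are the numbers $a_\fa(f)=a(f,\diag(y/\partial,1))$, where $y$ generates the nonzero integral ideal $\fa$.

The forms with rational $q$-expansion span, so we may take coefficients in any field of characteristic zero. Forms of different weights have linearly independent $q$-expansions. The forms of weight $0$ are the functions of the class of $\det g$ in $\Cl$, and we call them \emph{constant forms}.

The formula $(\langle z\rangle f)(\tau,g)=N(z_p)^{-k}f(\tau,zg)$ defines an action of $Z$ on forms with $p$-adic coefficients. Let $T_\fl$ be $N\fl^{-1}$ times the double coset operator of $\diag(\varpi_\fl,1)$. Then
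\begin{equation}\label{hecke}
a_\fa(T_\fl f)=a_{\fa\fl}(f)+N\fl^{-1}a_{\fa/\fl}(\langle\fl\rangle f),
\end{equation}
where the last term is omitted if $\fl\mid\fn p$. The same formula holds for the constant terms of the $q$-expansion, with ideal classes in place of ideals. The usual recursions define operators $T_\fa$ with $a_1(T_\fa f)=a_\fa(f)$.

\subsection{Cusps}
Let $G^\circ=\{g\in G(\A):g_p\in B(F_p)\}$. The set of \emph{$p$-unramified cusps} of level $K_r$ is the finite set
$$C_r=B(F)^+U(\A)\backslash G^\circ/(G^\circ\cap K_r).$$
Put $C=\varprojlim C_r$. The group $Z$ acts on $C$ through the center, with $C/Z_r=C_r$. The map $\det:C\to\Cl$ records the connected component on which a cusp lies. If $g\in G^\circ$ and $t$ is the lower right entry of $g_p$, put
$$c_g(f)=N(t)^{-k}a_0(f,g).$$
This defines a continuous function $c(f)$ on $C$. For $z\in Z$ and $\mathfrak p\mid p$ we have
\begin{equation}\label{cT}
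c_g(\langle z\rangle f)=c_{zg}(f),\qquad c_g(T_{\mathfrak p}f)=c_{g\diag(\varpi_{\mathfrak p},1)}(f).
\end{equation}

\subsection{$p$-adic modular forms}
Let $Y/\cO$ be the disjoint union, over representatives $\mathfrak c$ of $\Cl$, of the Deligne--Pappas moduli schemes of $\mathfrak c$-polarized abelian schemes with real multiplication by $\fo$ and full level $n$ structure. Let $H$ be the product of the group of totally positive units, acting on polarizations, and the image of $K_1$ in $G(\fo/n)$, acting on level structures. We use the following four known facts, which hold for all $p$. For the first three see \cite{Ra,DP,Ch}, and see \cite{Si} for the comparison with adelic forms.

\smallskip
\noindent(G1) There is an $H$-equivariant toroidal compactification $X$ of $Y$, normal, flat and projective over $\cO$, carrying a semi-abelian scheme $\mathcal A$. It maps onto the minimal compactification $X^*$. This map is an isomorphism over $Y$ and contracts each connected component of the boundary to a section. A power of the Hodge line bundle $\underline\omega$ descends to an ample bundle on $X^*$. A power of the Hasse invariant lifts to a section $h$ of an ample power of $\underline\omega$.

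\smallskip
After multiplying together the conjugates of $h$, we may assume that $h$ is $H$-invariant. Its $q$-expansion is congruent to $1$ modulo $\pi$. The scheme $X^*[1/h]$ is affine, and the special fiber of $X[1/h]$ is the ordinary locus.

\smallskip
\noindent(G2) The scheme $\Ig_r$ of $\fo$-linear closed immersions $\fo\otimes\mu_{p^r}\to\mathcal A$ over $X[1/h]$ is separated, \'etale and of finite type over $X[1/h]$. Modulo $\pi$ it is a torsor under $(\fo/p^r)^\times$. The group $H$ acts on it through a finite quotient. Let $X_r$ be the normalization of $X$ in $\Ig_r$. The forms of weight $k$ and level $K_r$ are the $H$-invariant sections of $\underline\omega^k$ on the generic fiber of $X_r$. The cusp forms are those vanishing on the boundary.

\smallskip
\noindent(G3) Each boundary component of $X$ is a quotient $\widetilde D/\mathfrak u$ of a connected union of split toric varieties by a group of units. Its preimage in $\Ig_r$ is $(\widetilde D\times(\fo/p^r)^\times)/\mathfrak u$. Thus the connected components of the boundary of $\Ig_r$ are the same in all geometric fibers, and functions are constant along them. Their $H$-orbits are indexed by $C_r$.

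\smallskip
\noindent(G4) The $q$-expansion principle \cite[\S\S4--5]{DR}, \cite[\S\S1.9--1.10]{Ka2}: the ring
$$\mathbf V=\varprojlim_m\varinjlim_rH^0(\Ig_r\otimes\cO/\pi^m,\mathscr O)^H$$
embeds, with torsion-free cokernel, in the ring of $q$-expansions over $\cO$. The canonical trivialization of $\underline\omega$ makes each classical form $f$ an element of $\mathbf V[1/p]$, with the same $q$-expansion and with boundary values $c_g(f)$. The operators $\langle z\rangle$ extend to an action of $Z$ on the ring $\mathbf V$, in which $\fo_p^\times$ acts by deck transformations.

\smallskip
Let $V\subset\mathbf V$ be the closure of the set of finite sums of classical forms, of any weights and of levels $K_r$, for which the sum has integral $q$-expansion. Define $V_\cusp$ in the same way using cusp forms. Then $V$ is a $Z$-stable subring and $V_\cusp$ is an ideal of $V$. Both are saturated in the module of $q$-expansions. The group $Z$ acts on
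$$R=V/\pi V$$
with open stabilizers. The $c_g$ extend to ring homomorphisms $V\to\cO$. Since $h^{p^i}\to1$, we have $h^{-1}\in V$, and sums of forms of weights at least $2$ are dense in $V$.

\subsection{The Hecke algebras}
By \eqref{hecke} the Hecke operators preserve $V$ and $V_\cusp$, and so does the ordinary projector $e=\lim T_p^{m!}$. By \eqref{cT}, $T_p$ acts on constant terms through compatible permutations of the finite sets $C_r$. Hence
\begin{equation}\label{ce}
c(ef)=c(f).
\end{equation}
Let $\fH$ be the closure, for pointwise convergence, of the $\cO$-algebra generated by the $T_\fa$ and the $\langle z\rangle$ in $\mathrm{End}(eV)$. It is a compact commutative $\Lambda$-algebra. Let $\fh$ be its image in $\mathrm{End}(eV_\cusp)$.

A continuous character $P:W\to\overline\Q_p^\times$ is \emph{arithmetic of weight} $k\geq2$ if $P(u)=N(u)^{-k}$ for all $u\in\fo_p^\times$ near $1$. We extend $P$ to $\Lambda$. The arithmetic characters of any one weight are Zariski dense in $\mathrm{Spec}\,\Lambda$. Let $M(P)$ and $S(P)$ be the spaces of modular forms and cusp forms over $\overline\Q_p$, of weight $k$ and some level $K_r$, on which $W$ acts through $P$.

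\begin{theorem}[{Hida \cite[\S3]{Hi1}}]\label{hida}
For each $k\geq2$, $\fh$ is the inverse limit of the ordinary cuspidal Hecke algebras of weight $k$ and level $K_r$. It is a finitely generated $\Lambda$-module. For arithmetic $P$, the algebra $\fh\otimes_{\Lambda,P}\overline\Q_p$ is the Hecke algebra of $eS(P)$.
\end{theorem}

\section{The $\Lambda$-adic constant term map}\label{s3}

The aim of this section is to prove that $R$ has no $W$-cohomology in degree one, and to find the kernel and image of $c$ on $V$.

\subsection{The $\Lambda$-adic cuspidal group}
Put $\cC=\varprojlim\cO[C_r]$, and let $\cC^0$ be the kernel of the map $\cC\to\cO[\Cl]$ induced by $\det$. We regard the $c_g$ as elements of $\cC$.

\begin{lemma}\label{cusps}
Every point of $C$ has finite stabilizer in $Z$. The $\Lambda$-module $\cC$ is free of finite rank, and $\cC^0$ is generated by the differences $c_g-c_{g'}$ of cusps on the same component.
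\end{lemma}

\begin{proof}
Suppose $u\in\fo_p^\times$ fixes the class of $g$ in $C_r$. Then $ug=\gamma vg\kappa$ with $\gamma\in B(F)^+$, $v\in U(\A)$ and $\kappa\in G^\circ\cap K_r$. Away from $p$, the element $\gamma v$ lies in a compact group, so $\gamma_{22}$ is a unit there. At $p$ we get $\gamma_{22}\equiv u\pmod{p^r}$. So if $u$ fixes a point of $C$, it lies in the closure of $\fo^\times$. That closure has finite image in $Z$, and the image of $\fo_p^\times$ has finite index. This proves the first claim.

It follows that $W$ acts freely on $C$, with finitely many orbits, so $\cC$ is free of finite rank. The differences generate $\cC^0$ topologically, and every submodule of $\cC$ is closed.
\end{proof}

\subsection{Functions of finite level}
We will twice use the following fact \cite[Ch.~V, \S2.2]{Bo}. If a finite group acts on a ring and $\Omega$ is an algebraically closed field, then the $\Omega$-points of the ring of invariants are the orbits of $\Omega$-points of the ring. By compactness, the same holds for a profinite group acting with open stabilizers.

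Let $\widehat{\Ig}_r$ be the $\pi$-adic completion of $\Ig_r$, and put $V_r=H^0(\widehat{\Ig}_r,\mathscr O)^H$. By \'etale descent $V_r=\mathbf V^{Z_r}$.

\begin{lemma}\label{finite}
Let $\Omega\supset\mathbb F$ be an algebraically closed field.
\begin{enumerate}
\item We have $V_r=V^{Z_r}$. If $f\in V_r$ and $c(f)=0$, then $f\in V_\cusp$.
\item The set of $\cO$-algebra homomorphisms $V_r\to\Omega$ is the disjoint union of $C_r$ and the set of $H$-orbits of $\Omega$-points of $\Ig_r$ lying over $Y$.
\item The map $c:V_r\to\Map(C_r,\cO)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
The scheme $X_r'=X_r[1/h]$ is finite over $X[1/h]$, hence proper over the affine scheme $X^*[1/h]$. By Zariski's main theorem, $\Ig_r$ is open in $X'_r$. The special fiber of $\Ig_r$ is finite over that of $X[1/h]$, so it is also closed in the special fiber of $X'_r$. Thus $\widehat{\Ig}_r$ is an $H$-stable open and closed part of the completion of $X'_r$.

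Let $\mathscr F$ be the structure sheaf of $X_r'$ or the ideal of its reduced boundary. By the theorem on formal functions, $H^0(\widehat{\Ig}_r,\mathscr F)$ is an equivariant direct summand of the $\pi$-adic completion of $H^0(X_r',\mathscr F)$. The module $H^0(X_r',\mathscr F)$ is finite over the noetherian ring $H^0(X^*[1/h],\mathscr O)^H$, so completion commutes with taking $H$-invariants. Therefore $H^0(X_r',\mathscr F)^H$ has dense image in $H^0(\widehat{\Ig}_r,\mathscr F)^H$.

By (G2), an element of $H^0(X_r',\mathscr F)^H$ has the form $f/h^j$ with $f$ a modular form, and $f$ can be taken cuspidal for the second choice of $\mathscr F$. Since $h^{-1}\in V$, the first choice gives $V_r\subset V$. By (G3), the second choice gives the rest of (1).

Next apply Stein factorization to $X_r'\to X^*[1/h]$. The $\Omega$-points of $H^0(X_r',\mathscr O)$ are the connected components of the fibers over the $\Omega$-points of $X^*[1/h]$. Those belonging to the factor $H^0(\widehat{\Ig}_r,\mathscr O)$ of the completion are the components contained in $\Ig_r$. These are the points of $\Ig_r$ over $Y$ and the boundary components of $\Ig_r\otimes\Omega$. Taking $H$-orbits and using (G3) gives (2).

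In particular, distinct elements of $C_r$ give distinct homomorphisms $V_r\to\mathbb F$. The Chinese remainder theorem and Nakayama's lemma now give (3).
\end{proof}

\subsection{The action of $W$}

\begin{lemma}\label{freeaction}
For every algebraically closed field $\Omega\supset\mathbb F$, the group $W$ acts freely on the set of $\mathbb F$-algebra homomorphisms $x:R\to\Omega$.
\end{lemma}

\begin{proof}
Since $W$ is torsion-free, it is enough to show that the stabilizer of $x$ in $\fo_p^\times$ has finite image in $Z$. Let $x_r$ be the restriction of $x$ to $V_r$, and apply Lemma \ref{finite}(2). If the $x_r$ are cusps, they define a point of $C$ and Lemma \ref{cusps} applies.

Otherwise the $x_r$ come from level structures on one ordinary polarized abelian variety $(A,\lambda)$ over $\Omega$. Let $\Xi$ be the group of $\fo$-linear automorphisms of $A$ that multiply $\lambda$ by a totally positive unit. The multiplier map on $\Xi$ has finite kernel, and it sends $\fo^\times$ onto the squares of units. So $\fo^\times$ has finite index in $\Xi$.

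The action on the connected part of $A[p^\infty]$, which is isomorphic to $\fo\otimes\mu_{p^\infty}$, gives a homomorphism $\Xi\to\fo_p^\times$. If $u$ fixes $x_r$, then $u$ is congruent modulo $p^r$ to an element of the image. Hence the stabilizer of $x$ lies in the closure of this image. The closure is a finite union of cosets of the closure of $\fo^\times$, so its image in $Z$ is finite.
\end{proof}

The next argument is the standard one for Galois extensions of rings \cite{CHR}.

\begin{prop}\label{H1}
For every open subgroup $W'\subset W$ and every $W$-stable ideal $\mathfrak i\subset R$, including $\mathfrak i=R$, we have $H^1(W',\mathfrak i)=0$.
\end{prop}

\begin{proof}
Let $W''\subset W'$ be open. The image of the trace $R^{W''}\to R^{W'}$ is an ideal. Suppose that it is proper. Since $R$ is integral over $R^{W'}$, the ideal is killed by some point $x:R\to\Omega$. Then $\sum_{w\in W'/W''}x\circ w$ vanishes on $R^{W''}$. By linear independence of characters, there are $w_1,w_2$ in distinct cosets such that $x\circ w_1$ and $x\circ w_2$ agree on $R^{W''}$. These two points are then conjugate under $W''$, contrary to Lemma \ref{freeaction}.

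So some $t\in R^{W''}$ has trace $1$. Every continuous cocycle comes from a cocycle $b:W'/W''\to\mathfrak i^{W''}$ for some $W''$. With $s=\sum_wb(w)\,w(t)\in\mathfrak i$, we have $b(w)=s-w(s)$ for all $w$.
\end{proof}

\begin{prop}\label{fund}
The sequence $0\to V_\cusp\to V\xrightarrow{c}\mathrm{Cont}(C,\cO)\to0$ is exact.
\end{prop}

\begin{proof}
By Lemma \ref{finite}(3), $c$ is surjective modulo $\pi$, and hence surjective.

If $Z_r\subset W$, then $H^1(Z_r,R)=0$. An element of $R^{Z_r}$ can therefore be lifted to a $Z_r$-invariant element modulo each power of $\pi$ in turn. So $V_r\to R^{Z_r}$ is surjective. As $R=\bigcup R^{Z_r}$, it follows that $\bigcup V_r$ is dense in $V$.

Now let $c(f)=0$ and $m\geq1$. Choose $f'\in V_r$ with $f'\equiv f\pmod{\pi^m}$. By Lemma \ref{finite}(3) there is $f''\in V_r$ with $c(f')=\pi^mc(f'')$. By Lemma \ref{finite}(1), $f'-\pi^mf''\in V_\cusp$. Since $V_\cusp$ is closed, $f\in V_\cusp$.
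\end{proof}

\section{Hida duality}\label{s4}

Let $\cM=\Hom_\cO(eV,\cO)$. This compact $\fH$-module is the Pontryagin dual of $eV\otimes\Q_p/\Z_p$. An element of the latter group is determined by its $q$-expansion. Hence the $q$-expansion coefficients, viewed as functionals, span a dense submodule of $\cM$. Define
$$\iota:\fH\to\cM,\qquad\iota(T)=a_1\circ T.$$

\begin{prop}\label{free}
There is an exact sequence of $\fH$-modules $0\to\cC\to\cM\to\fh\to0$ whose terms are $\Lambda$-free of finite rank. The composite of $\iota$ with $\cM\to\fh$ is the natural projection.
\end{prop}

\begin{proof}
The map $T\mapsto a_1\circ T$ identifies $\fh$ with $\Hom_\cO(eV_\cusp,\cO)$. Indeed, its image is closed and contains every $a_\fa$, and it is injective because $a_\fa(Tf)=a_1(TT_\fa f)$. Apply $e$ to Proposition \ref{fund}, use \eqref{ce}, and dualize. This gives the exact sequence. By Lemma \ref{cusps} and Theorem \ref{hida}, its terms are finitely generated.

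The module $\cM/\pi\cM$ is dual to the direct summand $eR$ of $R$. So $\mathrm{Tor}_1^{\mathbb F[[W]]}(\cM/\pi\cM,\mathbb F)$ is dual to $H^1(W,eR)$, which vanishes by Proposition \ref{H1}. Thus $\cM/\pi\cM$ is free over $\mathbb F[[W]]$. Since $\cM$ has no $\pi$-torsion, it is free over $\Lambda$. The same argument with the ideal $V_\cusp/\pi V_\cusp$ of $R$ shows that $\fh$ is free.
\end{proof}

\subsection{Ordinary $\Lambda$-adic modular forms}

\begin{definition}
The module $M_\Lambda$ consists of the formal $q$-expansions over $\Lambda$ whose specialization at every arithmetic $P$ lies in $eM(P)$. Replacing $eM(P)$ by $eS(P)$ defines $S_\Lambda$.
\end{definition}

\begin{prop}\label{forms}
For arithmetic $P$, the $P$-eigenspace of $eV\otimes_\cO\overline\Q_p$ is $eM(P)$. Evaluation on the coefficient functionals gives isomorphisms $\cM^\vee\cong M_\Lambda$ and $\fh^\vee\cong S_\Lambda$.
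\end{prop}

\begin{proof}
The $P$-eigenspace of $eV_\cusp\otimes_\cO\overline\Q_p$ is dual to $\fh\otimes_{\Lambda,P}\overline\Q_p$, so it equals $eS(P)$ by Theorem \ref{hida}. Let $f$ lie in the $P$-eigenspace of $eV\otimes_\cO\overline\Q_p$. For large $r$, the function $g\mapsto N(t)^kc_g(f)$ transforms like the constant term of a form of weight $k$ and level $K_r$. In weight $k\geq2$, classical Eisenstein series realize all systems of constant terms. The only exception is the residue relation for $F=\Q$ and $k=2$, and this can be met using the cusp $0$, which is not in $C_r$. So $c(f)=c(f')$ for a classical form $f'$ of weight $k$. By \eqref{cT} and \eqref{ce} we may project $f'$ to $eM(P)$. Then $f-f'\in eS(P)$ by Proposition \ref{fund}.

If $\varphi\in\cM^\vee$, then $P\circ\varphi$ is an element of the $P$-eigenspace, so $\varphi$ defines an element of $M_\Lambda$. The coefficient functionals generate $\cM$ over $\Lambda$, since submodules of $\cM$ are closed. Hence $\cM^\vee\to M_\Lambda$ is injective. A $\Lambda$-linear relation among these functionals holds for every arithmetic specialization of a form $\cF\in M_\Lambda$, and so for $\cF$ itself. Hence the map is surjective. The cuspidal case is identical.
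\end{proof}

In particular, for any one $k\geq2$, a functional in $\cM$ that kills all ordinary forms of weight $k$ is zero. So $\fH$ acts faithfully on these forms, and is the inverse limit of the ordinary Hecke algebras of weight $k$ and level $K_r$. For $F=\Q$, our $\fH$ and $M_\Lambda$ are therefore those of \cite{La}, up to a shift of the weight variable.

\subsection{The duality theorem}
The constant forms make up a saturated $\fH$-submodule $\Map(\Cl,\cO)$ of $eV$. Restriction to it is a surjection $\deg:\cM\to\cO[\Cl]$. By the definition of the operators, $\langle z\rangle$ acts on the target as $[z]^2$. The operator $T_\fl$ acts as $(1+N\fl^{-1})[\fl]$ for $\fl\nmid\fn p$, and as $[\fl]$ for $\fl\mid\fn p$.

\begin{theorem}\label{main}
The modules $M_\Lambda$, $S_\Lambda$ and $\fh$ are $\Lambda$-free of finite rank. There are exact sequences of $\fH$-modules
$$0\to\fH\xrightarrow{\ \iota\ }M_\Lambda^\vee\xrightarrow{\deg}\cO[\Cl]\to0,\qquad 0\to\cC^0\to\fH\to\fh\to0.$$
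Moreover, the $T_\fa$ generate $\fH$ as a $\Lambda$-module.
\end{theorem}

\begin{proof}
Propositions \ref{free} and \ref{forms} give the freeness, and they identify $M_\Lambda^\vee$ with $\cM$.

Suppose $\iota(T)=0$. Then $a_\fa(Tf)=a_1(TT_\fa f)=0$ for all $\fa$ and all $f\in eV$. So $Tf$ is a constant form. If $f$ is classical of positive weight, then so is $Tf$, and therefore $Tf=0$. By density, $T=0$.

An element of $eV\otimes\Q_p/\Z_p$ is killed by all the $a_\fa$ exactly when its $q$-expansion consists of constant terms. This means that it lies in $\Map(\Cl,\cO)\otimes\Q_p/\Z_p$. By Pontryagin duality, $\ker(\deg)$ is the closed span of the functionals $a_\fa=\iota(T_\fa)$, which is their $\Lambda$-span. Also $\deg\circ\iota=0$, because $\fH$ preserves the constant forms. This proves the first sequence and the last assertion.

By Proposition \ref{free}, $\iota$ identifies $\ker(\fH\to\fh)$ with $\cC\cap\ker(\deg)$. The restriction of $\deg$ to $\cC$ is induced by $\det$, so this intersection is $\cC^0$.
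\end{proof}

\begin{cor}\label{leop}
The projective dimension of $\fH$ over $\Lambda$ is $\delta$. If $\delta=0$, then $\fH$ is free and $\fH^\vee/M_\Lambda\cong\Map(\Cl,\cO)$ as $\fH$-modules. If $\delta>0$, then $\fH^\vee=M_\Lambda$ and $\fH$ is not reflexive.
\end{cor}

\begin{proof}
The ring $\Lambda$ is regular local of dimension $2+\delta$. The nonzero module $D=\cO[\Cl]$ is Cohen--Macaulay of dimension $1$. So $D$ has projective dimension $1+\delta$, and $\Ext^i_\Lambda(D,\Lambda)=0$ for $i\neq1+\delta$. By Theorem \ref{main}, $\fH$ is a first syzygy of $D$, which gives the first claim. Dualizing gives
$$0\to M_\Lambda\to\fH^\vee\to\Ext^1_\Lambda(D,\Lambda)\to0.$$
If $\delta=0$, local duality identifies the last term with $\Hom_\cO(D,\cO)$, functorially in $D$. If $\delta>0$, the last term vanishes, and $\fH^{\vee\vee}/\fH\cong D$.
\end{proof}

\section{The cuspidal Hecke algebra modulo Eisenstein ideals}\label{s5}

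\subsection{$\Lambda$-adic Eisenstein series}\label{s51}
Fix $(\fn_1,\fn_2,\psi,\theta)$, with $\eta$, $\ff$, $\Sigma$ and $J$ as in the introduction. At an arithmetic $P$, the coefficients \eqref{eis} specialize to those of a normalized Eisenstein eigenform $\cE_P\in eM(P)$ \cite[Proposition 3.4]{Sm}. By Zariski density, $T_\fa\mapsto a_\fa(\cE)$ defines a $\Lambda$-algebra homomorphism $\cE:\fH\to\Lambda$. It sends $\langle z\rangle$ to $\psi\theta(z)$.

The module $\cM/\fH$ is killed by $w^m-1$ for all $w\in W$, where $m=\#\Cl$. So $\cE$ extends uniquely to a linear map $\cM\to Q$, that is, to an element of $(M_\Lambda)_Q$. Arithmetic characters have infinite order. Hence each $c_g(\cE)$ is regular at $P$, with value $c_g(\cE_P)$.

The Eisenstein series of a given level have a basis consisting of the series attached to primitive pairs of characters and their images under the degeneracy maps \cite[\S1]{Wi}. By specialization, $(M_\Lambda/S_\Lambda)_Q$ has such a basis too. On the span of the images of one primitive family under the degeneracy maps at $\fl\mid\fn$, the nonzero eigenvalues of $T_\fl$ are simple and lie among $\psi(\fl)$ and $\theta(\fl)/N\fl$. Thus the families \eqref{eis} give all systems of eigenvalues in $(M_\Lambda/S_\Lambda)_Q$. When $\fn_1=1$, the corresponding generalized eigenspace is a line.

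For $P$ of weight $k$, write $P(\eta(\fa))=\eta_P(\fa)N\fa^k$ with $\eta_P$ primitive of finite order. By \cite{DR} there is a unique $\cL(\eta)\in Q$ with
\begin{equation}\label{interp}
P(\cL(\eta))=2^{-d}L(1-k,\eta_P)\prod_{\mathfrak p\mid p}\big(1-\eta_P(\mathfrak p)N\mathfrak p^{k-1}\big)
\end{equation}
for all arithmetic $P$.

\subsection{Constant terms}
For primitive characters the constant terms are computed in \cite{Oh,Sh}; see also \cite{DK}. We derive the form that we need from the classical constant term at infinity by a local comparison.

\begin{prop}\label{const}
There are functions $\phi_\fl:G(F_\fl)\to\Lambda$ for $\fl\nmid p$, satisfying $\phi_\fl(bg)=\eta(b_{22})\phi_\fl(g)$ for $b\in B(F_\fl)$, such that
$$c_g(\cE)=\psi(\partial\det g)\,\cL(\eta)\,\eta(t)\prod_{\fl\nmid p}\phi_\fl(g_\fl)\qquad(g\in G^\circ),$$
where $t$ is the lower right entry of $g_p$. If $\fl\nmid\fn$, then $\phi_\fl=1$ on $G(\fo_\fl)$. For $\fl\mid\fn$ and $g\in G(\fo_\fl)$ the following hold.
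\begin{enumerate}
\item If $\fl\mid\fn_1$, then $\phi_\fl(1)=0$. The values of $\phi_\fl$ generate $\Lambda$ if $\fl\mid\ff$, and they generate $(\eta(\fl)-1)$ otherwise.
\item If $\fl\nmid\fn_1$ and $\fl\mid\ff$, then $\phi_\fl(g)=\eta(g_{22})$ if $g_{21}\in\ff\fo_\fl$, and $\phi_\fl(g)=0$ otherwise.
\item If $\fl\in\Sigma$, then $\phi_\fl(g)=1-\eta(\fl)/N\fl$ if $g_{21}\in\fl\fo_\fl$, and $\phi_\fl(g)=1-1/N\fl$ otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
We specialize at an arithmetic $P$ of weight $k\geq3$. The local functions that we find will be specializations of $\Lambda$-valued functions independent of $P$, so the result follows by Zariski density. In this proof $\eta$ stands for the locally constant character $z\mapsto P(\eta(z))N(z_p)^k$, and likewise for $\theta$.

Let $\phi$ be a smooth function on $G(\A)$ with $\phi(bg)=\eta(b_{22})\phi(g)$ for $b\in B(\A)$. The series
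$$\Eis(\phi)(\tau,g)=\sum_{\gamma\in B(F)^+\backslash G(F)^+}\phi(\gamma g)\,N(\gamma_{21}\tau+\gamma_{22})^{-k}$$
converges and has constant term $\phi$. Suppose $\phi=\bigotimes\phi_v$, and put $\Phi_v(x)=\phi_v\left(\begin{smallmatrix}0&-1\\1&x\end{smallmatrix}\right)$. The Bruhat decomposition and Poisson summation give
$$a\big(\Eis(\phi),\diag(y/\partial,1)\big)=\mathrm{const}\cdot\prod_v\eta(y_v)\,|y_v|\,\widehat\Phi_v(y_v).$$
Here the constant does not depend on $\phi$. The Fourier transforms are taken with additive characters of conductor $\fo_v$, and $\fo_v$ has volume $1$.

Let $E^0$ be the specialization of the family with data $(1,\ff,1,\eta)$. Its constant term at infinity is \eqref{interp}, by \cite[Proposition 3.4]{Sm}. So $E^0=P(\cL(\eta))\Eis(\bigotimes\phi^0_v)$, where $\phi_v^0(1)=1$ and $\phi_\fl^0$ is the new vector for $\fl\nmid p$. Put $\lambda_\fl=\widehat\Phi^0_\fl(1)$.

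If $\fl\nmid\ff$, then $\phi^0_\fl$ is spherical. Thus $\Phi_\fl^0$ equals $1$ on $\fo_\fl$ and equals $\eta$ outside $\fo_\fl$, which gives $\lambda_\fl=1-\eta(\fl)^{-1}$. If $\fl^j$ exactly divides $\ff$ with $j\geq1$, then $\phi^0_\fl$ is the function described in (2). Thus $\Phi^0_\fl(x)=\eta(x)$ when $\mathrm{ord}_\fl(x)\leq-j$, and $\Phi^0_\fl(x)=0$ otherwise. In this case $\lambda_\fl$ is $\eta(\varpi_\fl)^{-j}$ times a Gauss sum independent of $P$. The Gauss sum divides $N\fl^j$, so $\lambda_\fl$ is the specialization of a unit of $\Lambda$.

Now consider the modular form $E(\tau,g)=\psi(\partial\det g)^{-1}\cE_P(\tau,g)$. Its coefficient at $\diag(y/\partial,1)$ is
$$\psi(y)^{-1}a_{y\fo}(\cE_P)=\prod_v\kappa_v(y_v),\qquad\kappa_v(1)=1.$$
For $v\nmid\fn$, the factor $\kappa_v$ is the same as for $E^0$. Hence $E=P(\cL(\eta))\Eis(\bigotimes\phi_v)$, provided that $\phi_v=\phi^0_v$ for $v\nmid\fn$ and
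$$\eta(y)\,|y|\,\widehat\Phi_\fl(y)=\lambda_\fl\,\kappa_\fl(y)\qquad(\fl\mid\fn).$$
We solve this equation in each of the three cases.

In case (1), it says that $\widehat\Phi_\fl=\lambda_\fl\mathbf 1_{\fo_\fl}$ if $\fl\nmid\fn_2$, and that $\widehat\Phi_\fl=\lambda_\fl\theta^{-1}\mathbf 1_{\fo_\fl^\times}$ if $\fl\mid\fn_2$. So $\Phi_\fl$ is $\lambda_\fl$ times a compactly supported $\cO$-valued function independent of $P$. That function is nonzero modulo $\pi$, because the Fourier transform involves only roots of unity and powers of $N\fl$. We take for $\phi_\fl$ the corresponding vector supported on the big Bruhat cell.

In case (2), $\kappa_\fl=\mathbf 1_{\fo_\fl}$ is also the factor for $E^0$, so $\phi_\fl=\phi_\fl^0$.

In case (3), again $\kappa_\fl=\mathbf 1_{\fo_\fl}$. The factor for $E^0$ is $\kappa_\fl^0(y)=\sum_{i=0}^{\mathrm{ord}_\fl(y)}\xi^i$, where $\xi=\eta(\fl)/N\fl$. So $\kappa_\fl(y)=\kappa^0_\fl(y)-\xi\kappa_\fl^0(y/\varpi_\fl)$, and
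$$\phi_\fl(g)=\phi_\fl^0(g)-\xi\,\phi^0_\fl\big(g\diag(\varpi_\fl^{-1},1)\big).$$
On $G(\fo_\fl)$ this equals $1-\xi$ if $g_{21}\in\fl\fo_\fl$, and $1-\xi\eta(\fl)^{-1}$ otherwise.
\end{proof}

\subsection{The Eisenstein quotients}
Let $I$ be the image in $\fh$ of the kernel of $\cE:\fH\to\Lambda$, and recall the elements $A_S$ from \eqref{AS}.

\begin{theorem}\label{cong}
There is an isomorphism of $\Lambda$-algebras $\fh/I\cong\Lambda/\fA$, where
$$\fA=\begin{cases}\sum_{S\subset\Sigma}\Lambda A_S&\text{if }\fn_1\ff\neq1,\\[2pt] JA_\emptyset+\sum_{\emptyset\neq S\subset\Sigma}\Lambda A_S&\text{if }\fn_1\ff=1.\end{cases}$$
\end{theorem}

\begin{proof}
By Theorem \ref{main},
$$\fh/I=\fH/(\ker\cE+\cC^0)\cong\Lambda/\cE(\cC^0).$$
By Lemma \ref{cusps}, $\cE(\cC^0)$ is generated by the differences $c_g(\cE)-c_{g'}(\cE)$ with $g,g'$ on the same component. Multiplying $g$ on the left by $\diag(y,z)$ multiplies $c_g(\cE)$ by $\psi(yz)\eta(z)$, and multiplies the component of $g$ by the class of $yz$.

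Suppose $\fn_1\ff\neq1$. Then case (1) or (2) of Proposition \ref{const} occurs, so some constant term vanishes. By left translation, one vanishes on every component. Hence $\cE(\cC^0)$ is generated by all the constant terms. For $\fl\in\Sigma$, the values of $\phi_\fl$ generate the ideal $(\eta(\fl)-1,N\fl-1)$. Multiplying the local ideals gives $\fA$.

Suppose $\fn_1\ff=1$. Then $\psi$ is a character of $\Cl$. On each component the constant terms are, up to one common root of unity, exactly the elements $\eta(z)B_S$ with $z\in Z$ and $S\subset\Sigma$, where
$$B_S=\cL(\eta)\prod_{\fl\in S}\Big(1-\frac{\eta(\fl)}{N\fl}\Big)\prod_{\fl\in\Sigma\setminus S}\Big(1-\frac1{N\fl}\Big)=\Big(\prod_{\fl\in\Sigma}N\fl\Big)^{-1}\sum_{S'\subset S}(-1)^{\#S'}A_{S'}.$$
Their differences generate $JB_\emptyset+\sum_S\Lambda(B_S-B_\emptyset)$. The displayed relation is triangular with unit diagonal entries, so this ideal is $\fA$.
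\end{proof}

Let $P$ be an $\cO$-valued arithmetic character. Since $\fh$ is free, $\fh\otimes_{\Lambda,P}\cO$ is torsion-free. By Theorem \ref{hida} it is the integral Hecke algebra of $eS(P)$. Its quotient by the Eisenstein ideal of $\cE_P$ is therefore $\cO/P(\fA)$.

For example, take $F=\Q$, a prime level $\fn=\fn_2=(\ell)$, weight $2$ and trivial characters. Then $P(\cL(\eta))=(p-1)/24$ and $P(J)=(24)$, so
$$P(\fA)=\big(\ell-1,\ (\ell^2-1)/24\big).$$
When $\ell\equiv1\pmod{2p}$, this ideal is generated by the numerator of $(\ell-1)/12$, also for $p=2,3$. That number is the index found by Mazur \cite{Ma} for $\Gamma_0(\ell)$.

We can also treat all nebentypus characters at once. Embed $\cO[[Z]]=\Lambda[\Delta]$ in $\prod_\eta Q$, where $\eta$ runs over the characters $Z\to\Lambda^\times$ that are tautological on $W$. For a set $S$ of primes dividing $\fn$, define $\zeta_S\in\prod_\eta Q$ as follows. Its $\eta$-component is $0$ if the tame conductor $\ff$ of $\eta$ has a prime factor outside $S$. Otherwise it is
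$$\cL(\eta)\prod_{\fl\in S,\ \fl\nmid\ff}\Big(1-\frac{\eta(\fl)}{N\fl}\Big)\prod_{\fl\mid\fn,\ \fl\notin S}\Big(1-\frac1{N\fl}\Big).$$

\begin{theorem}\label{equiv}
Let $I_Z\subset\fh$ be generated by $T_\fl-1-N\fl^{-1}\langle\fl\rangle$ for $\fl\nmid\fn p$ and by $T_\fl-1$ for $\fl\mid\fn p$. The elements $[z]\zeta_S-\zeta_{S'}$, for $z\in Z$ and all $S,S'$, lie in $\cO[[Z]]$. If $\Theta$ is the ideal that they generate, then $\fh/I_Z\cong\cO[[Z]]/\Theta$.
\end{theorem}

\begin{proof}
The product of the families with data $(1,\fn,1,\eta)$ is an $\cO[[Z]]$-algebra map $\cE_Z:\fH\to\cO[[Z]]$. Its kernel is generated by the listed operators. As before, $\fh/I_Z\cong\cO[[Z]]/\cE_Z(\cC^0)$.

For $\fl\mid\fn$, the cosets in $B(F_\fl)\backslash G(F_\fl)$ are represented by $\left(\begin{smallmatrix}0&-1\\1&x\end{smallmatrix}\right)$ with $x\in\fo_\fl$, and by $\left(\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right)$ with $x\in\fl\fo_\fl$. We apply Proposition \ref{const}. On a matrix of the first kind, $\phi_\fl$ is $1-1/N\fl$ if $\eta$ is unramified at $\fl$, and $0$ otherwise. On a matrix of the second kind, it is $\phi_\fl(1)\eta(\varepsilon_x)$. Here $\varepsilon_x$ is the averaging idempotent of the image of $1+x\fo_\fl$ in $\Delta$. This image has order prime to $p$, so $\varepsilon_x\in\cO[\Delta]$.

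Hence on each component the constant terms of $\cE_Z$ include all the $[z]\zeta_S$. Every other constant term has the form $\varepsilon[z]\zeta_S$, where $\varepsilon\in\cO[\Delta]$ has augmentation $1$. So the differences of constant terms generate $\Theta$.
\end{proof}

\section{Duality for submodules}\label{s6}

\begin{theorem}\label{crit}
Let $\cV\subset M_\Lambda$ be an $\fH$-submodule. The pairing \eqref{pair} identifies $\cV_0$ with $\fH(\cV)^\vee$. The quotient $\cV_0/(\cV_0\cap M_\Lambda)$ vanishes if $\delta>0$. If $\delta=0$, it is a free $\cO$-module whose rank is the number of characters $\psi$ of $\Cl$ with $\cE_\psi\in\cV_Q$.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, the pairing is perfect over $Q$. Since $\cV$ is $\fH$-stable, the orthogonal complement of $\cV_Q$ is its annihilator. Thus $\cV_Q=\Hom_\Lambda(\fH(\cV),Q)$. The $T_\fa$ span $\fH(\cV)$, so $\cV_0=\fH(\cV)^\vee$. In particular, $\mathcal N=\cV_0/(\cV_0\cap M_\Lambda)$ embeds in $\fH^\vee/M_\Lambda$. If $\delta>0$, Corollary \ref{leop} gives $\mathcal N=0$.

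Let $\delta=0$. Then $\mathcal N$ is an $\fH$-submodule of $\Map(\Cl,\cO)$, and so is $\cO$-free. After inverting $p$, the characters $\psi$ of $\Cl$ form an eigenbasis of $\Map(\Cl,\cO)$. Their annihilators are distinct primes $\fP_\psi$ of $\fH$. We must show that $\mathcal N_{\fP_\psi}\neq0$ if and only if $\cE_\psi\in\cV_Q$.

Fix $\psi$, put $\fP=\fP_\psi$, and let $\theta$, $\eta$, $J$ and $\fA$ be attached to $\cE_\psi$. Inertia groups away from $p$ have finite image in $Z$, so $\ff=1$. The ideal $J$ is a principal prime with $\Lambda/J=\cO$, and comparing eigenvalues gives $\fP=\cE_\psi^{-1}(J)$. Up to a change of variable, $2^d\cL(\eta)$ is the $p$-adic zeta function of $F$, and $J$ is the point $s=1$. By Colmez's residue formula \cite{Co}, that function has a simple pole at $s=1$ when $\delta=0$. Hence the constant term
$$c_1(\cE_\psi)=\psi(\partial)\,\cL(\eta)\prod_{\fl\mid\fn}\big(1-\eta(\fl)/N\fl\big)$$
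has a pole at $J$.

Suppose $\cE_\psi\in\cV_Q$. Then $\cE_\psi\in\cV_0$. An operator $T$ kills its class in $\mathcal N$ only if $\cE_\psi(T)\in J$, that is, only if $T\in\fP$. So $\mathcal N_\fP\neq0$.

For the converse we show that the localization of $(M_\Lambda)_Q$ at $\fP$ is the line $Q\cE_\psi$. The ideal $\fA$ contains $J\cL(\eta)\prod_{\fl\mid\fn}(N\fl-1)$, so $\fA\not\subset J$. By Theorem \ref{cong} and Nakayama's lemma, $\fh_\fP=0$. Thus cusp forms contribute nothing.

Let $\cE'$ be an Eisenstein family, with characters $\psi'$ and $\theta'$, whose kernel lies in $\fP$. Then $\cE'\equiv\cE_\psi\pmod J$. So $\psi'\theta'\equiv\psi^2$, and $\theta'$ has finite order modulo $J$. For $\fl\nmid\fn p$ we have
$$\psi'(\fl)+\theta'(\fl)/N\fl\equiv\psi(\fl)(1+1/N\fl)\pmod J.$$
The equality case of the complex triangle inequality forces $\psi'=\psi$. Then $\theta'$ and $\theta$ agree on $W$ and on the torsion subgroup, so $\theta'=\theta$. For $\fl\mid\fn$, the possible eigenvalues $\psi(\fl)$, $\theta(\fl)/N\fl$ and $0$ are distinct modulo $J$. Hence $\cE'=\cE_\psi$. By Subsection \ref{s51}, the localization is $Q\cE_\psi$.

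This line is cut out by an idempotent of the artinian ring $\fH_Q$. If $\mathcal N_\fP\neq0$, then $(\cV_0)_\fP\neq0$, and so $(\cV_Q)_\fP\neq0$. Therefore $\cE_\psi\in\cV_Q$.
\end{proof}

By the first assertion of the theorem, the pairing $\cV_0\times\fH(\cV)\to\Lambda$ is perfect if and only if $\fH(\cV)$ is reflexive. Under (H1) this can be read off from constant terms.

\begin{prop}\label{perfect}
Suppose $S_\Lambda\subset\cV$, and let $\cC^0(\cV)$ be the image of $\cC^0$ in $\cV^\vee$. Then $\fH(\cV)\cong\fh\oplus\cC^0(\cV)$ as $\Lambda$-modules, so the pairing is perfect if and only if $\cC^0(\cV)$ is reflexive.

Suppose further that $\cV_Q$ is spanned by $S_\Lambda$ and Eisenstein families $\cE^{(1)},\dots,\cE^{(m)}$ belonging to distinct maximal ideals of $\fH$. Then the pairing is perfect if and only if their ideals $\fA_1,\dots,\fA_m$ are all principal.
\end{prop}

\begin{proof}
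The algebra $\fH(\cV)$ is the image of $\fH$ in $\cV^\vee$. By Theorem \ref{main} it surjects onto the free module $\fh$ with kernel $\cC^0(\cV)$. This proves the first part.

In the second situation, the maps $\cE^{(i)}$ embed $\cC^0(\cV)$ in $\Lambda^m$, and the $i$th projection has image $\fA_i$. The ring $\fH$ is a product of local rings, and its idempotents separate the coordinates. So $\cC^0(\cV)=\bigoplus\fA_i$. Finally, an ideal of the factorial ring $\Lambda$ is reflexive if and only if it is principal.
\end{proof}

For $F=\Q$ and primitive characters, $\Sigma$ is empty and $\fA$ is principal. Theorem \ref{crit} and Proposition \ref{perfect} then recover the integrality and perfectness asserted in \cite[Theorem 5.5]{La}, provided that $\cE_1\notin\cV_Q$. The next example shows what can happen otherwise.

\begin{example}\label{ex}
Let $F=\Q$, $p=5$, $W=1+5\Z_5$, $\fn=\fn_2=(11)$ and $\psi=1$. Let $\cE$ be the family whose weight $2$ specialization has trivial characters. Then $\ff=1$ and $J=\Lambda$. The element $\cL(\eta)$ lies in $\Lambda$, and it is a unit because its value in weight $2$ is $1/6$. Since $11$ generates $W$ topologically,
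$$\fA=(\eta(11)-1,\,5),\qquad\fh/I\cong\cO/5\cO.$$
The nonvanishing of this quotient reflects the Eisenstein congruence modulo $5$ for the newform of weight $2$ and level $11$. The formula of \cite[Proposition 5.6]{La} would give $\fh/I=0$. The ideal $\fA$ is not principal. So the pairing for $\cV=S_\Lambda\oplus\Lambda\cE$ is not perfect, although (H1) and (H2) hold.
\end{example}

\end{document}
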